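# A short construction of integral canonical models of unitary Shimura varieties

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We give a short proof of Vasiu's theorem that unitary Shimura varieties with hyperspecial level at $p$ have quasi-projective integral canonical models. The proof works at finite level and is the same for all primes $p$.

**Key words:** Shimura varieties, integral models, algebras with involution, special points.

**MSC 2020:** 11G18, 14G35, 14K10.

## 1. Introduction

Let $(G,X)$ be a *Shimura pair* in the sense of [De2, 2.1.1]. Write $E$ for its reflex field and $\mathrm{Sh}(G,X)=\varprojlim_U \mathrm{Sh}_U(G,X)$ for its canonical model over $E$. Let $(\bar G,\bar X)$ be the adjoint pair. We identify $X$ with a union of connected components of $\bar X$. The pair is *unitary* if $\bar G_{\overline{\mathbb Q}}$ is a non-trivial product of groups $\mathrm{PGL}_d$.

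Fix a prime $p$. A *Shimura triple* $(G,X,H)$ is a Shimura pair together with a hyperspecial subgroup $H\subset G(\mathbb Q_p)$, that is, the group of $\mathbb Z_p$-points of a reductive model of $G_{\mathbb Q_p}$. The adjoint group of this model gives the adjoint triple $(\bar G,\bar X,\bar H)$. We write $\mathbb A_f^p$ for the finite adèles away from $p$. If $L$ is a finite product of number fields, $L_{(p)}$ denotes the integral closure of $\mathbb Z_{(p)}$ in $L$.

A scheme is *regular* if its local rings are regular noetherian rings; it need not be locally noetherian. A *pro-étale cover* is a filtered limit of finite étale surjections.

**1.1. Definitions** (cf. [Va2, 1.1]). **(a)** A regular flat $\mathbb Z_{(p)}$-scheme $Y$ is *healthy* if, whenever an open subscheme contains $Y_{\mathbb Q}$ and all points of codimension $1$, all abelian schemes over it extend to $Y$.

**(b)** An *integral canonical model* of $(G,X,H)$ is a faithfully flat $E_{(p)}$-scheme $\mathcal N$ with a continuous right action of $G(\mathbb A_f^p)$ (see [De2, 2.7.1]), subject to three conditions:

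- **(i)** its generic fibre is $\mathrm{Sh}(G,X)/H$, equivariantly;
- **(ii)** for some compact open $K\subset G(\mathbb A_f^p)$, the quotient $\mathcal N/K$ is smooth of finite type over $E_{(p)}$, and $\mathcal N\to\mathcal N/K$ is a pro-étale cover;
- **(iii)** (*extension property*) for each healthy $E_{(p)}$-scheme $Y$, restriction is a bijection $\mathcal N(Y)\to\mathcal N(Y_{\mathbb Q})$.

It is *quasi-projective*, or *projective*, if $\mathcal N/K$ can be taken to be so.

**1.2. Uniqueness.** Pro-étale covers of smooth $\mathbb Z_{(p)}$-schemes are healthy (see 2.1 (d)). Given two integral canonical models, the identity of their generic fibres therefore extends in both directions. So they are uniquely isomorphic.

**1.3. Basic Theorem** (Vasiu [Va2, Thm. 1.3]). *For every prime $p$, every unitary Shimura triple has a unique integral canonical model, and this model is quasi-projective.*

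The stronger form [Va2, Thm. 5.1] is proved here as Theorem 5.1.

**1.4. On the proof and earlier work.** Milne conjectured the existence of these models in [Mi, Conj. 2.7]. Vasiu's proof finds a PEL datum with the same adjoint pair, takes its classical smooth moduli scheme, and forms a quotient. He proves that the relevant action is free by crystalline deformation theory, with a separate argument for $p=2$, and reaches $G$ through a chain of auxiliary Shimura triples.

The theorem is also a case of the results for abelian type of Kisin [Ki] and Kim–Madapusi Pera [KM]. These use integral $p$-adic Hodge theory, a twisting construction for abelian schemes, and Deligne's formalism of connected Shimura varieties. Starting from a PEL datum removes only the first of these three. Madapusi and Youcis [MY] have recently given another construction, based on apertures.

We keep Vasiu's starting point and proceed in three steps.

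1. An arithmetic subgroup of $\bar G(\mathbb Q)$ acts on one component of a PEL moduli scheme of finite level by an explicit formula. The resulting finite group acts freely because the objects classified have no automorphisms (Theorem 4.4).
2. One special point, unramified at $p$, identifies a component of the Shimura variety of $G$ with a quotient of this component, over a number field unramified at $p$ (Lemmas 2.6 and 4.2).
3. A mapping property at finite level passes to free quotients (Proposition 2.4). It gives both the descent to $E$ and the extension property.

Thus there is one auxiliary Shimura pair for each component. We need neither Deligne's formalism nor any description of the Galois or Hecke action on the set of components. Deformation theory enters only through two quoted results, versions of which are also quoted in [Va2]: the smoothness of PEL moduli schemes and purity for abelian schemes.

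Several ingredients are borrowed.

- The formula in step 1 is a PEL form of Kisin's twisting. Rescaling polarizations by totally positive numbers is classical; see [De1, 4.14] and, for a recent account, [Sc, §2].
- Recognizing a central quasi-isogeny on a Tate module is an idea found in [Va2, proof of Thm. 4.3] and in Kisin's freeness proof [Ki, §3.4], which is the closest relative of ours.
- The mapping property is modelled on that of Bakker–Shankar–Tsimerman [BST, §1.1].
- The use of purity in its descent follows [Mo, §3.21] and [Va2, proof of Thm. 4.3]. Lemma 2.3 is noted in [Va1, 3.2.2].
- The approximation of tori in Lemma 2.6 goes back to Harder. CM points are used to prove étaleness in [MY, §1.2], where they arise as canonical lifts and $p>2$.

## 2. Complements on models and special points

Models are regarded as schemes over $\mathbb Z_{(p)}$. Nothing is lost: a normal flat $\mathbb Z_{(p)}$-scheme whose generic fibre lies over a number field $L$ is automatically an $L_{(p)}$-scheme, and $L_{(p)}$ is finite étale over $\mathbb Z_{(p)}$ if $L$ is unramified at $p$. An action of a finite group is *free* if no non-trivial element fixes a geometric point.

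**2.1. Standard facts.** Let $Y$ be a regular flat $\mathbb Z_{(p)}$-scheme.

**(a)** Homomorphisms between the generic fibres of abelian $Y$-schemes extend uniquely to $Y$ [FC, I.2.7].

**(b)** Let $\xi$ be an abelian scheme over $Y_{\mathbb Q}$, a finite étale cover of $Y_{\mathbb Q}$, or a morphism from $Y_{\mathbb Q}$ to a separated $\mathbb Z_{(p)}$-scheme of finite type. The points $y$ such that $\xi$ extends over $\operatorname{Spec}\mathcal O_{Y,y}$ form an open subscheme, over which $\xi$ extends uniquely.

**(c)** A finite étale cover of $Y_{\mathbb Q}$ extends to $Y$ if it extends at all points of codimension $1$ (Zariski–Nagata [Gr, X.3.4]).

**(d)** If $(R,\mathfrak m)$ is regular local of mixed characteristic $(0,p)$, with $\dim R\ge2$ and $p\notin\mathfrak m^2$, then abelian schemes over its punctured spectrum extend to $R$ [VZ, Cor. 4]. Hence smooth $\mathbb Z_{(p)}$-schemes and their pro-étale covers are healthy.

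It does not matter that $Y$ may fail to be locally noetherian. All the objects are of finite presentation, so an extension over $\mathcal O_{Y,y}$ spreads to a neighbourhood of $y$, and local extensions glue by uniqueness. This proves (b) and reduces (a) and (c) to local rings. It also gives the last sentence of (d), by induction on $\dim\mathcal O_{Y,y}$.

**2.2. Definition.** A torsor under a profinite group over $Y_{\mathbb Q}$ is *unramified* if each of its finite quotients extends to a finite étale cover of $Y$.

Let $P$ be a torsor under a profinite group over a $\mathbb Q$-scheme $S$. A *good model* of $S$, relative to $P$, is a smooth quasi-projective $\mathbb Z_{(p)}$-scheme $\mathcal S$ with generic fibre $S$ and the following property:

> for every healthy $Y$, a morphism $f:Y_{\mathbb Q}\to S$ extends to $Y\to\mathcal S$ if and only if $f^*P$ is unramified.

The "only if" part says exactly that $P$ is unramified over $\mathcal S$. Schemes over $S$ will always carry the pull-back of $P$. Since good models are healthy, a morphism of $S$-schemes extends uniquely to their good models. In particular good models are unique. Finite disjoint unions of good models are good.

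**2.3. Lemma.** *A finite étale cover $\pi:Y'\to Y$ of a healthy scheme is healthy.*

*Proof.* Let $A$ be an abelian scheme over an open $U'\subset Y'$ as in 1.1 (a). Then $U=Y\setminus\pi(Y'\setminus U')$ contains $Y_{\mathbb Q}$ and all points of codimension $1$. The Weil restriction of $A$ along $\pi^{-1}(U)\to U$ is étale locally a product of abelian schemes, so it is an abelian scheme [FC, I.1.9]. It extends to an abelian scheme $A'$ over $Y$. Over $Y'_{\mathbb Q}$, the scheme $A$ is a direct factor of $\pi^*A'$. The corresponding idempotent extends by 2.1 (a), and its image is an abelian scheme extending $A$. $\square$

**2.4. Proposition.** *Let $S'\to S$ be a torsor under a finite group $\Delta$, and let $\mathcal S'$ be a good model of $S'$. If the induced action of $\Delta$ on $\mathcal S'$ is free, then $\mathcal S=\mathcal S'/\Delta$ is a good model of $S$, and $\mathcal S'\to\mathcal S$ is finite étale.*

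*Proof.* The quotient exists and is quasi-projective. By freeness $\mathcal S'\to\mathcal S$ is finite étale. So $\mathcal S$ is smooth and $P$ is unramified over it, both properties being étale local.

Let $Y$ be healthy, and let $f:Y_{\mathbb Q}\to S$ have $f^*P$ unramified. Put $Z=Y_{\mathbb Q}\times_SS'$, with projection $f':Z\to S'$. Let $R$ be the local ring of $Y$ at a point of codimension $1$ and characteristic $p$, and let $R'$ be its normalization in $Z$. The scheme $\operatorname{Spec}R'$ is regular of dimension $1$, hence trivially healthy. So $f'$ extends to an equivariant map $\operatorname{Spec}R'\to\mathcal S'$. Passing to quotients extends $f$ over $R$. Therefore $Z$ has the finite étale extension $\operatorname{Spec}R\times_{\mathcal S}\mathcal S'$ over $R$.

By 2.1 (c), $Z$ extends to a $\Delta$-torsor $Y'\to Y$. By Lemma 2.3, $Y'$ is healthy, so $f'$ extends to an equivariant map $Y'\to\mathcal S'$. Passing to quotients again extends $f$ to $Y$. $\square$

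**2.5. Corollary.** *Let $S$ lie over a number field $E$, and let $L/E$ be a finite Galois extension with $L$ unramified at $p$. If $S_L$ has a good model $\mathcal S'$, then $S$ has a good model $\mathcal S$, and $\mathcal S'\to\mathcal S$ is a finite étale cover.*

*Proof.* The group $\mathrm{Gal}(L/E)$ acts freely on $\operatorname{Spec}L_{(p)}$, hence on $\mathcal S'$. $\square$

**2.6. Lemma.** *Let $(\bar G,\bar X,\bar H)$ be an adjoint triple and $X^+$ a component of $\bar X$. There is a point $x_0\in X^+$ with the following property. Let $(G,X,H)$ be any triple with this adjoint triple and with $X^+\subset X$. Then for all compact open $K\subset G(\mathbb A_f^p)$ and all $a\in G(\mathbb A_f^p)$, the point $[x_0,a]$ of $\mathrm{Sh}_{HK}(G,X)$ is rational over a number field unramified at $p$.*

*Proof.* Choose a maximal torus $T_p$ of the reductive $\mathbb Z_p$-model of $\bar G$. Choose a maximal torus $T_\infty$ of $\bar G_{\mathbb R}$ through which some point of $X^+$ factors. The $\bar H$-conjugates of regular elements of $\operatorname{Lie}T_{p,\mathbb Q_p}$ form an open subset of $\operatorname{Lie}\bar G_{\mathbb Q_p}$, because the conjugation map is a submersion at regular elements. The same holds over $\mathbb R$ for $T_\infty$ and the identity component $\bar G(\mathbb R)^+$.

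By weak approximation, some element of $\operatorname{Lie}\bar G$ lies in both open sets. Its connected centralizer $\bar T$ is a maximal torus of $\bar G$. It extends to a maximal torus of the $\mathbb Z_p$-model, and some $x_0\in X^+$ factors through $\bar T_{\mathbb R}$.

The inverse image $T\subset G$ of $\bar T$ has the same two properties. So the splitting field of $T$ is unramified at $p$, and the maximal compact subgroup of $T(\mathbb Q_p)$ lies in $H$. In particular the reflex field $E'\supset E$ of $(T,x_0)$ is unramified at $p$.

By the definition of canonical models [De2, 2.2], the point $[x_0,a]$ is rational over an abelian extension of $E'$, and an idèle $s$ of $E'$ sends it to $[x_0,r(s)a]$. Here $r:\operatorname{Res}_{E'/\mathbb Q}\mathbb G_m\to T$ is a homomorphism of tori. The inertia groups above $p$ come from local units, and $r$ maps these into $H$. Hence they fix $[x_0,a]$. $\square$

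## 3. The construction of a PEL datum

**3.1. The setting.** Let $(\bar G,\bar X,\bar H)$ be an adjoint unitary triple and $X^+$ a component of $\bar X$. Gluing $\bar G$ to its $\mathbb Z_p$-model [BLR, 6.2, Prop. D.4] gives an adjoint group scheme over $\mathbb Z_{(p)}$, still written $\bar G$. Each simple factor is the Weil restriction of an étale form $G_0$ of some $\mathrm{PGL}_d$ over $F_{0,(p)}$, where $F_0$ is a number field unramified at $p$ [DG, XXIV.5.10]. Since $\bar G_{\mathbb R}$ is an inner form of a compact group, $F_0$ is totally real.

We use Weil's description of such forms [We]. The algebra $M_d\times M_d$ with the involution $(u,v)\mapsto(v^t,u^t)$ has automorphism group scheme $\mathrm{PGL}_d\rtimes\mathbb Z/2$. This is $\operatorname{Aut}(\mathrm{PGL}_d)$ if $d\ge3$, and $\operatorname{Aut}(\mathrm{PGL}_2)\times\mathbb Z/2$ if $d=2$. By twisting, $G_0$ is the group of centre-fixing automorphisms of an Azumaya algebra with involution, whose centre $F_{(p)}$ is quadratic étale over $F_{0,(p)}$.

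If $d\ge3$, then $F$ is a CM field, because the compact real form of $\mathrm{PGL}_d$ is outer. If $d=2$, we may prescribe $F$, and we take a CM extension unramified at $p$.

As in [Va2, 2.2.2], the factor is of *strong compact type* if either $d\ge3$ and $G_0$ is anisotropic over $F$, or $d=2$ and $G_0$ is anisotropic at some finite place of $F_0$. In the second case we take $F$ split at that place. In both cases the generic fibre of the Azumaya algebra is a division algebra.

Now take the product over all factors. We obtain a product $F$ of CM fields unramified at $p$, an Azumaya $F_{(p)}$-algebra $\Lambda$, and an involution $\tau$ of $\Lambda$ inducing complex conjugation on $F$, such that
$$\bar G=\operatorname{Aut}_{F_{(p)}}(\Lambda,\tau).$$
Put $D=\Lambda\otimes\mathbb Q$, and define a reductive $\mathbb Z_{(p)}$-group by
$$G_1(R)=\{g\in(\Lambda\otimes R)^\times:\ \nu(g):=g^\tau g\in R^\times\}.$$
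Étale locally it is a product of $\mathbb G_m$ and groups $\mathrm{GL}_d$. Its adjoint group is $\bar G$. Its derived group is simply connected, and is the common kernel of $\nu$ and the reduced norm. Put $H_1=G_1(\mathbb Z_p)$.

**3.2. Proposition.** *Let $x\in X^+$. There are an $\mathbb R$-algebra homomorphism $h:\mathbb C\to D_{\mathbb R}$ and a perfect alternating form $\psi:\Lambda\times\Lambda\to\mathbb Z_{(p)}$ such that:*

- **(i)** *$h(z)^\tau=h(\bar z)$, and $h$ restricted to $\mathbb C^\times$ lifts $x$;*
- **(ii)** *$\psi(gu,v)=\psi(u,g^\tau v)$ for $g\in D$, and $\psi(u,h(i)v)$ is symmetric and positive definite;*
- **(iii)** *$\psi(ub,v)=\psi(u,vb^*)$ for a positive involution $*$ of $D$ that preserves $\Lambda$.*

*Proof.* **Step 1. The homomorphism.** Each factor of $D_{\mathbb R}$ is $\operatorname{End}_{\mathbb C}(W)$, with $\tau$ the adjunction for a hermitian form on $W$. On this factor $x(z)=\mu(z/\bar z)$, where $\mu$ is a cocharacter of $\mathrm{PGL}(W)$ whose weights on the Lie algebra lie in $\{-1,0,1\}$. So there is a decomposition $W=W_1\oplus W_0$ for which $x(z)$ is the class of $h(z):=z\oplus\bar z$.

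Every $h(z)$ with $z\ne0$ is a unitary similitude, which forces $W_1\perp W_0$. This gives (i). Put $J=h(i)$. The axiom on Cartan involutions says that the involution $u\mapsto Ju^\tau J^{-1}$ has compact projective unitary group. Hence this involution is positive.

**Step 2. The form.** Let $\Lambda^-=\{\beta\in\Lambda:\beta^\tau=-\beta\}$. It contains a unit $\delta$. Indeed, $\Lambda^-\cap F_{(p)}$ is an invertible module over the semilocal ring of $\tau$-invariants of $F_{(p)}$, and a generator is étale locally of the form $(e,-e)$ with $e$ a unit.

The set $\delta+p\Lambda^-$ consists of units of $\Lambda$ and is dense in $\Lambda^-\otimes\mathbb R$. Choose $\beta$ in this set close to $-J$, and put
$$\psi(u,v)=\operatorname{tr}(\beta u^\tau v),\qquad b^*=\beta b^\tau\beta^{-1},$$
where $\operatorname{tr}:D\to\mathbb Q$ is the reduced trace. The form $\psi$ is alternating because $\beta^\tau=-\beta$. It is perfect because $\beta$ is a unit and the trace pairing on $\Lambda$ is perfect.

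The two adjunction formulas are immediate, and the first shows that $\psi(u,Jv)$ is symmetric. For $\beta=-J$ this form would be $\operatorname{tr}(Ju^\tau J^{-1}v)$, which is positive definite. So it is positive definite for $\beta$ close to $-J$. Finally, $*$ is positive because it is the adjunction for this definite form. $\square$

Let $X_1$ be the $G_1(\mathbb R)$-conjugacy class of $h$. Then $(G_1,X_1,H_1)$ is a Shimura triple with adjoint triple $(\bar G,\bar X,\bar H)$, and $X^+\subset X_1$. Let $E_1$ be its reflex field. Letting $\Lambda^{\mathrm{op}}$ act on $\Lambda$ by right multiplication, we see that this triple comes from the PEL datum $(\Lambda^{\mathrm{op}},*,\Lambda,\psi,h)$, which is of type A and unramified at $p$.

**3.3. The moduli scheme.** Let $K_1\subset G_1(\mathbb A_f^p)$ be compact open. Over locally noetherian $E_{1,(p)}$-schemes consider tuples $(A,\iota,\lambda,\eta K_1)$, where:

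- $A$ is an abelian scheme up to prime-to-$p$ isogeny;
- $\iota$ is an action of $\Lambda^{\mathrm{op}}$ satisfying the determinant condition given by $h$;
- $\lambda$ is a prime-to-$p$ polarization, up to positive scalars in $\mathbb Z_{(p)}^\times$, whose Rosati involution induces $*$;
- $\eta K_1$ is a monodromy-invariant orbit of $\Lambda^{\mathrm{op}}$-linear symplectic similitudes $\eta:D\otimes\mathbb A_f^p\to V^p(A)$, where $V^p(A)$ is the rational prime-to-$p$ Tate module.

We quote the following classical facts, valid for every $p$ and all sufficiently small $K_1$. See [Ko, §§5, 8] and [De1, §§4, 5]; semisimple algebras are treated in [La, 1.4.1.11, 1.4.3.4, 7.2.3.10].

**(a)** The tuples have no non-trivial automorphisms, and are classified by a smooth quasi-projective $E_{1,(p)}$-scheme.

**(b)** Its generic fibre contains $\mathrm{Sh}_{H_1K_1}(G_1,X_1)$ as an open and closed subscheme, compatibly with change of level and right translations. The point $[x,1]$ is $(A_x,\iota,\psi,\mathrm{id}\cdot K_1)$, where $A_x$ has first $\mathbb Z_{(p)}$-homology $\Lambda$ with the Hodge structure $x\in X_1$.

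## 4. Proof of the Basic Theorem, part I: one component

**4.1. Choice of levels.** Let $(G,X,H)$ be a unitary triple, and fix a prime $\ell\ne p$. Let $\bar K\subset\bar G(\mathbb A_f^p)$ be compact open with torsion-free image in $\bar G(\mathbb Q_\ell)$. Let $K\subset G(\mathbb A_f^p)$ be any compact open subgroup mapping into $\bar K$. Put
$$S_K=\mathrm{Sh}_{HK}(G,X),\qquad \bar S=\mathrm{Sh}_{\bar H\bar K}(\bar G,\bar X),\qquad P=\mathrm{Sh}(\bar G,\bar X)/\bar H.$$
The arithmetic groups $\bar G(\mathbb Q)\cap a\bar H\bar Ka^{-1}$, for $a\in\bar G(\mathbb A_f)$, are torsion-free and so act freely on $\bar X$. Hence $P\to\bar S$ is a $\bar K$-torsor. All good models below are relative to $P$.

Fix a component $X^+$ of $X$ and take $(G_1,X_1,H_1)$ from Section 3. Let $\Gamma_1,\Gamma,\bar\Gamma$ be the images in $\bar G(\mathbb Q)$ of the stabilizers of $X^+$ in
$$G_1(\mathbb Q)\cap H_1K_1,\qquad G(\mathbb Q)\cap HK,\qquad \bar G(\mathbb Q)\cap\bar H\bar K.$$
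We choose $K_1$ so that:

- **(i)** 3.3 applies, $K_1$ maps into $\bar K$, and its image in $G_1(\mathbb Q_\ell)$ is torsion-free;
- **(ii)** $\Gamma_1\subset\Gamma$;
- **(iii)** $K_1$ is stable under conjugation by $\bar K$.

Conditions (i) and (ii) hold for all small $K_1$. To see (ii), take an element of $G_1(\mathbb Q)\cap H_1K_1$. Its multiplier is $\pm1$. Its reduced norm is a unit of $F$ with all complex absolute values $1$, hence a root of unity. For small $K_1$ both equal $1$, so the element lies in the simply connected group $G_1^{\mathrm{der}}$. The canonical homomorphism $G_1^{\mathrm{der}}\to G$ extends to the $\mathbb Z_p$-models, so it sends $G_1^{\mathrm{der}}(\mathbb Z_p)$ into $H$. By continuity it sends $K_1\cap G_1^{\mathrm{der}}(\mathbb A_f^p)$ into $K$ for small $K_1$. This proves (ii).

To obtain (iii), replace $K_1$ by the intersection of its $\bar K$-conjugates, which is open because $\bar K$ is compact.

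Now $\Gamma_1\subset\Gamma\subset\bar\Gamma$ are torsion-free arithmetic groups, and $\Gamma_1$ is normal of finite index in $\bar\Gamma$. Take $x_0$ from Lemma 2.6. Let $L\subset\mathbb C$ be any number field, unramified at $p$, over which the points $[x_0,1]$ of $\mathrm{Sh}_{H_1K_1}(G_1,X_1)$, $S_K$ and $\bar S$ are rational. Let $M$, $C$, $\bar C$ be the connected components over $L$ that contain these points. Having rational points, they are geometrically connected. Thus
$$M(\mathbb C)=\Gamma_1\backslash X^+,\qquad C(\mathbb C)=\Gamma\backslash X^+,\qquad\bar C(\mathbb C)=\bar\Gamma\backslash X^+.$$
The maps $M\to\bar C$ and $C\to\bar C$ are defined over $L$, by functoriality of canonical models [De1, 5.4].

**4.2. Lemma.** *The projection $\Gamma_1\backslash X^+\to\Gamma\backslash X^+$ comes from a morphism $M\to C$ of $\bar C$-schemes.*

*Proof.* Let $Z$ be the connected component of $M\times_{\bar C}C$ through the $L$-point $([x_0,1],[x_0,1])$. It is geometrically connected. The complex points of the fibre product form a covering space of $M(\mathbb C)$, and the graph of the projection is its component through this point. So $Z(\mathbb C)$ is that graph, and $Z\to M$ is an isomorphism. $\square$

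Let $\mathcal M$ be the connected component with generic fibre $M$ of the moduli scheme of 3.3 over $L_{(p)}$. Fix an abelian scheme in the universal isogeny class over $\mathcal M$.

**4.3. Lemma.** *The scheme $\mathcal M$ is a good model of $M$. It is projective if $D$ is a product of division algebras.*

*Proof.* By 3.3 (b), the pull-back of $P$ to $M$ is induced, along $K_1\to\bar K$, from the $K_1$-torsor of representatives $\eta$ of the level structure. That torsor exists over $\mathcal M$. So $P$ is unramified over $\mathcal M$.

Let $Y$ be healthy, and let $f:Y_{\mathbb Q}\to M$ have $f^*P$ unramified. Let $A$ be the resulting abelian scheme over $Y_{\mathbb Q}$. Consider the inertia group at a point of $Y$ of codimension $1$ and characteristic $p$. Its image in $K_1$ is trivial in $\bar K$. So it acts on $V_\ell(A)$ through $(F\otimes\mathbb Q_\ell)^\times$, and in particular by semisimple elements.

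By the semistable reduction theorem, an open subgroup of inertia acts unipotently, hence trivially. The image of inertia is therefore finite, and it is trivial by 4.1 (i). By the Néron–Ogg–Shafarevich criterion, $A$ has good reduction at this point. (For both theorems see [BLR, 7.4].)

Since $Y$ is healthy, 2.1 (b) now shows that $A$ extends to $Y$. Over each local ring of $Y$, the action $\iota$ and the polarization $\lambda$ extend by 2.1 (a). The determinant condition persists by flatness. The level structure extends because the Galois group of the fraction field surjects onto the fundamental group. So $f$ extends to $Y\to\mathcal M$, by 2.1 (b).

Suppose that $D=\prod D_j$ with each $D_j$ a division algebra. We check the valuative criterion for a discrete valuation ring of characteristic $0$, which suffices as $\mathcal M$ is flat. After a finite extension, $A$ has semistable reduction. It is isogenous to $\prod A_j$, where $D_j^{\mathrm{op}}$ acts on $A_j$ and $\dim A_j=\frac12\dim_{\mathbb Q}D_j$. The rational character group of the toric part of the reduction of $A_j$ is a $D_j$-module of $\mathbb Q$-dimension less than $\dim_{\mathbb Q}D_j$, so it is zero. Thus $A$ has good reduction, and the point extends as before. $\square$

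**4.4. Theorem.** *The action of the finite group $\bar\Gamma/\Gamma_1$ on $M(\mathbb C)$ comes from a free action on the $L_{(p)}$-scheme $\mathcal M$.*

*Proof.* **Step 1. The action.** Let $\gamma\in\bar\Gamma\subset\bar G(\mathbb Z_{(p)})$. By the Skolem–Noether theorem over the semilocal ring $F_{(p)}$, it is conjugation by some $g\in\Lambda^\times$. As $\gamma$ commutes with $\tau$, the element $c=g^\tau g$ lies in $F_{(p)}^\times$.

The stabilizer of $X^+$ in $\bar G(\mathbb R)$ is $\bar G(\mathbb R)^+$ [De2, 1.2.7], which lies in the image of $G_1^{\mathrm{der}}(\mathbb R)$. So $g\in F_{\mathbb R}^\times\, G_1^{\mathrm{der}}(\mathbb R)$, and $c$ is totally positive. By 4.1 (iii), $g$ normalizes $K_1$. Since $\psi(gu,gv)=\psi(u,cv)$, the formula
$$t_g(A,\iota,\lambda,\eta K_1)=(A,\ \iota,\ \lambda\circ\iota(c),\ \eta g^{-1}K_1)$$
defines an automorphism of the moduli scheme.

For $x\in X^+$, left multiplication by $g$ on $\Lambda$ is an isomorphism from the tuple $t_g[x,1]$ to the tuple $[\gamma x,1]$. So $t_g$ preserves $\mathcal M$ and induces $\gamma$ on $M(\mathbb C)$. An $L_{(p)}$-automorphism of $\mathcal M$ is determined by its effect on $M(\mathbb C)$. Hence the maps $t_g$ define an action of $\bar\Gamma/\Gamma_1$.

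**Step 2. Freeness.** Suppose that $t_g$ fixes a geometric point $y=(A,\iota,\lambda,\eta K_1)$. Then there are a prime-to-$p$ quasi-isogeny $\alpha:A\to A$ commuting with $\iota$, and an element $k\in K_1$, such that
$$\alpha^*\lambda\in\mathbb Z_{(p)}^\times\cdot\lambda\circ\iota(c),\qquad \eta^{-1}\alpha\eta=kg.$$
Choose $m\ge1$ with $\gamma^m\in\Gamma_1$. Write $g^m=zg_1$ with $z\in F_{(p)}^\times$ and $g_1\in G_1(\mathbb Q)\cap H_1K_1$. Then
$$c^m=\nu(g_1)\,z^\tau z,\qquad (kg)^m\in K_1g^m=K_1z.$$
So $\iota(z)^{-1}\alpha^m$ is an automorphism of $y$. It is trivial by 3.3 (a), and hence $(kg)^m=z$.

The image of $kg$ in $\bar G(\mathbb Q_\ell)$ therefore has finite order. It lies in the torsion-free image of $\bar K$, so it is trivial. Thus $\alpha$ acts on $V_\ell(A)$ as an element of $F\otimes\mathbb Q_\ell$. The map $\operatorname{End}^0(A)\otimes\mathbb Q_\ell\to\operatorname{End}V_\ell(A)$ is injective, so
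$$\alpha\in\operatorname{End}^0(A)\cap\big(\iota(F)\otimes\mathbb Q_\ell\big)=\iota(F).$$
Write $\alpha=\iota(w)$. Then $w\in F_{(p)}^\times$, because $\alpha$ and $\alpha^{-1}$ are integral over $\mathbb Z_{(p)}$.

Now $kg=w$, so $w^{-1}g=k^{-1}$ lies in $\Lambda^\times\cap K_1=G_1(\mathbb Q)\cap H_1K_1$. This element lifts $\gamma$. Hence $\gamma\in\Gamma_1$. $\square$

**4.5. Corollary.** *The varieties $C$ and $\bar C$ have good models, and the morphism between these models is finite étale. They are projective if all simple factors of $(\bar G,\bar X)$ are of strong compact type.*

*Proof.* By Lemma 4.2 and Theorem 4.4, the maps $M\to C$ and $M\to\bar C$ and the action of $\bar\Gamma/\Gamma_1$ are defined over $L$. The two maps are torsors under $\Gamma/\Gamma_1$ and $\bar\Gamma/\Gamma_1$, since this is true over $\mathbb C$. By Lemma 4.3, Theorem 4.4 and Proposition 2.4, the quotients $\mathcal M/\Gamma\to\mathcal M/\bar\Gamma$ have all the stated properties. $\square$

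## 5. Proof of the Basic Theorem, part II: the tower

**5.1. Theorem.** *Let $(G,X,H)$ be a unitary Shimura triple.*

**(a)** *The triples $(G,X,H)$ and $(\bar G,\bar X,\bar H)$ have unique integral canonical models $\mathcal N$ and $\bar{\mathcal N}$, and both are quasi-projective.*

**(b)** *The natural map of generic fibres extends uniquely to a morphism $\mathcal N\to\bar{\mathcal N}$, which is a pro-étale cover of its image.*

**(c)** *If all simple factors of $(\bar G,\bar X)$ are of strong compact type, then $\mathcal N$ is projective.*

*Proof.* **Step 1. Finite level.** Take $\bar K$ and $K$ as in 4.1. Each component of $S_{K,\mathbb C}$ is the image of $X^+\times\{a\}$, for some component $X^+$ of $X$ and some $a\in G(\mathbb A_f)$. Right translation by $a$ is defined over the reflex field. It identifies this component with the image of $X^+\times\{1\}$ at level $aHKa^{-1}$, compatibly with the corresponding translations of $\bar S$ and $P$. The conjugate levels again satisfy the hypotheses of 4.1, since a conjugate of a hyperspecial subgroup is hyperspecial.

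So Corollary 4.5 applies to every geometric component of $S_K$ and, on taking $G=\bar G$, to every geometric component of $\bar S$. There are finitely many of these, so one field $L$, Galois over $\mathbb Q$ and unramified at $p$, serves for all. Thus $S_{K,L}$ and $\bar S_L$ have good models, the first finite étale over the second.

By Corollary 2.5, $S_K$ and $\bar S$ have good models $\mathcal N_K$ and $\bar{\mathcal N}_{\bar K}$. The induced morphism
$$\mathcal N_K\to\bar{\mathcal N}_{\bar K}\tag{1}$$
is finite étale, because its composite with a finite étale cover of $\mathcal N_K$ is. The scheme $\mathcal N_K$ is smooth and quasi-projective over $E_{(p)}$, and it is projective under the hypothesis of (c).

The fibre of $P$ over the special point $[x_0,1]\in S_K(L)$ consists of the points $[x_0,k]$ with $k\in\bar K$. It is unramified by Lemma 2.6. So this point extends to $\operatorname{Spec}L_{(p)}\to\mathcal N_K$, and $\mathcal N_K$ is faithfully flat over $E_{(p)}$.

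**Step 2. The limit.** Keep $\bar K$ fixed. For $K'\subset K$, the map $S_{K'}\to S_K$ extends to $\mathcal N_{K'}\to\mathcal N_K$. The extension is finite étale because both sides are finite étale over $\bar{\mathcal N}_{\bar K}$. It is surjective because its image is closed and contains $S_K$. Hence
$$\mathcal N=\varprojlim_K\mathcal N_K$$
is a pro-étale cover of each $\mathcal N_K$, with generic fibre $\mathrm{Sh}(G,X)/H$.

Let $Y$ be healthy and let $f:Y_{\mathbb Q}\to\mathrm{Sh}(G,X)/H$ be a morphism. The composite $Y_{\mathbb Q}\to\bar S$ lifts to $P$, so the pull-back of $P$ is trivial. Therefore each composite $Y_{\mathbb Q}\to S_K$ extends uniquely to $Y\to\mathcal N_K$. The extensions are compatible by uniqueness. This is the extension property.

**Step 3. The group action.** The scheme $\mathcal N$ is healthy by 2.1 (d). So the extension property extends the action of $G(\mathbb A_f^p)$ to $\mathcal N$. For $K'$ open and normal in $K$, the map $\mathcal N_{K'}/K\to\mathcal N_K$ is finite and is an isomorphism on generic fibres. Both schemes are normal and flat, so it is an isomorphism. Thus $\mathcal N/K=\mathcal N_K$. The quotient by an arbitrary compact open subgroup is the quotient of some quasi-projective $\mathcal N_{K'}$ by a finite group. So the action is continuous.

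Hence $\mathcal N$ is an integral canonical model, and it is unique by 1.2. The same construction for $\bar G$ gives $\bar{\mathcal N}$. This proves (a) and (c).

**Step 4. The map to the adjoint model.** The morphism in (b) exists and is unique by the extension property of $\bar{\mathcal N}$. By (1) and Step 2, both $\mathcal N$ and $\bar{\mathcal N}$ are filtered limits of finite étale schemes over $\bar{\mathcal N}_{\bar K}$. Therefore $\mathcal N$ is the filtered limit of the finite étale $\bar{\mathcal N}$-schemes
$$\mathcal N_{K'}\times_{\bar{\mathcal N}/\bar K'}\bar{\mathcal N},$$
where $\bar K'\subset\bar K$ is compact open and $K'$ maps into $\bar K'$. Its image is the intersection of their open and closed images, and it is a pro-étale cover of that intersection. $\square$
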